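\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\bm}{\bar{m}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Rank-based diffusions and hyperbolic systems with large data]{Propagation of chaos for multitype rank-based diffusions and vanishing viscosity limit of diagonal hyperbolic systems with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

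\begin{document}

\begin{abstract}
We consider $d$ families of $n$ Brownian particles on the line, in which the drift of a particle depends on its ranks among all the families. The mean-field limit is a diagonal hyperbolic system with viscosity. When the velocities are $C^1$ and range in disjoint intervals, we prove that the particle system is Lipschitz stable in Wasserstein distance, with a constant independent of time, of the viscosity and of the (large) number of particles. We deduce propagation of chaos at the optimal rate $n^{-1/2}$, uniformly in the viscosity. The same estimate shows that, for initial data of arbitrarily large total variation, the viscous solutions are $L^1$ stable uniformly in time and in the viscosity, and converge at Kuznetsov's rate. In particular, the particles converge to the solution of the hyperbolic system, shocks included, whatever the relative speed at which their number grows and their noise vanishes.
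\end{abstract}

\maketitle

\section*{Introduction}

Let $d \geq 2$, $\sigma>0$ and $\lambda^1, \ldots, \lambda^d : \R^d \to \R$. This article deals with the quasilinear parabolic system
\begin{equation}\label{eq:PDE}
  \partial_t u^\gamma + \lambda^\gamma(u)\,\partial_x u^\gamma = \frac{\sigma^2}{2}\partial_x^2 u^\gamma, \qquad \gamma = 1, \ldots, d,
\end{equation}
with unknown $u = u_t(x) \in \R^d$ on $[0,+\infty)\times\R$, and with the {\em diagonal hyperbolic system} obtained for $\sigma=0$.

When the components of $u_0$ are cumulative distribution functions, \eqref{eq:PDE} is the mean-field equation of a system of rank-based diffusions. Take $N = dn$ particles and give the particle $i$ a {\em type} $\gamma_i \in \{1,\ldots,d\}$, with $n$ particles of each type. Let $H = \one_{[0,+\infty)}$, and associate with $x \in \R^N$ the empirical distribution functions
\begin{equation*}
  u^\gamma[x] := \frac1n \sum_{j : \gamma_j=\gamma} H(\cdot-x_j).
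\end{equation*}
The {\em particle system} is the solution, unique in law, of
\begin{equation}\label{eq:sp}
  \dd X^i_t = b_i(X_t)\dd t + \sigma \dd W^i_t, \qquad b_i(x) := \lambda^{\gamma_i}\big(u[x](x_i)\big).
\end{equation}

For $d=1$, Jourdain and Reygner~\cite{jr13} showed that the reordered particle system is a contraction, and derived from this fact the Wasserstein contractivity of the scalar equation. The estimate is insensitive to time, to the number of particles and to the size of the diffusion. They then studied small noise limits of order-based diffusions~\cite{jr14}, and proved a stability estimate for systems in the case $\sigma=0$, by following the collisions of a multitype sticky particle dynamics~\cite{jr16}. For $d \geq 2$ and $\sigma>0$ there is no contraction, and collisions can no longer be enumerated. The usual Gronwall and Girsanov arguments give constants of order $\exp(Ct/\sigma^2)$, which say nothing on large times or on the hyperbolic limit.

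\medskip
We remove this dependence, with no smallness condition on the data or on the coupling between the types. Everything rests on one estimate for the linearised particle system, Theorem~\ref{theo:key}, which is stated in Section~\ref{s:lin} and proved in Section~\ref{s:key}.

In Section~\ref{s:chaos}, we deduce that the particle system is Lipschitz stable, uniformly in $t$, $\sigma$ and large $n$ (Theorem~\ref{theo:stab}). It follows that, for independent initial positions with distribution functions $u_0^\gamma$,
\begin{equation}\label{eq:intro1}
  \Exp\|u[X_t]-u_t\|_1 \leq C\,\frac{\J(u_0) + t + \sigma\sqrt t}{\sqrt n}, \qquad \J(u_0) := \sum_{\gamma=1}^d \int_\R \sqrt{u_0^\gamma(1-u_0^\gamma)}\,\dd x,
\end{equation}
where $C$ only depends on $\lambda$ (Theorem~\ref{theo:chaos}). For a scalar equation and a fixed viscosity, the rate $n^{-1/2}$ goes back to Bossy and Talay~\cite{bt}; see also Kolli and Shkolnikov~\cite{ks} and Bencheikh and Jourdain~\cite{bj}. Convergence to the scalar entropy solution when the noise vanishes with $n$ is due to Jourdain~\cite{j02}. Multitype systems with a fixed viscosity are considered in Reygner's thesis~\cite{reygner}.

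\medskip
In Section~\ref{s:visc} we turn to the system~\eqref{eq:PDE} itself, and drop the monotonicity of the data. Let $u$ and $v$ be solutions with parameters $\sigma$ and $\sigma'$, whose initial components have total variation at most $M$. Theorem~\ref{theo:visc} states that
\begin{equation}\label{eq:intro2}
  \|u_t-v_t\|_1 \leq C\big(\|u_0-v_0\|_1 + |\sigma-\sigma'|\sqrt t\,\big),
\end{equation}
where $M$ is arbitrary and $C$ only depends on $\lambda$ and $M$. Thus the vanishing viscosity limit exists and is a Lipschitz semigroup. By~\eqref{eq:intro1}, for monotone data the particle system converges to it with an error of order $n^{-1/2}+\sigma$. We identify this limit with the semigroup of~\cite{jr16}. For the Leroux system, among others, it is an entropy solution of the conservation laws.

For {\em small} total variation, uniform $L^1$ stability and convergence of viscous approximations are the theorem of Bianchini and Bressan, proved in~\cite{bb00} for a class containing~\eqref{eq:PDE} and in~\cite{bb05} for all strictly hyperbolic systems. Haspot and Jana~\cite{hj} treat Temple systems with a nonlinear viscosity, and Bressan and Yang~\cite{by} obtain the rate $\sigma|\log\sigma|$ for genuinely nonlinear systems, again for small data. The rate $\sigma\sqrt t$ is that of Kuznetsov~\cite{kuznetsov} for scalar equations.

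For {\em large} data, compactness of viscous approximations was obtained by Serre~\cite{serre} for Temple systems and by El Hajj and Monneau~\cite{em10} for diagonal systems with monotone data. Stability is known at $\sigma=0$ for conservative Temple systems (Baiti and Bressan~\cite{baiti}, Bianchini~\cite{bianchini}) and for monotone data~\cite{em13,jr16}. To our knowledge, no stability estimate uniform in the viscosity was available for large data, and the convergence of the whole family of solutions to~\eqref{eq:PDE} was not known in this generality.

\medskip
Let us describe the argument. Collisions between particles of the same type do not amplify a perturbation, as in~\cite{jr13}. Crossings between different types multiply it by the exponential of a sum of local times. For large data, this exponential is not integrable once absolute values are taken (Remark~\ref{rk:sign}). We keep the signs, and observe that while a particle crosses a strong wave, the exponential is almost the Jacobian of a one-dimensional stochastic flow. Its mean then grows at most linearly in time, which is beaten by the decay of an interaction potential. The approximation fails only when two strong waves meet, and a second potential shows that this does not last. Both potentials are smooth versions of those of Glimm~\cite{glimm} and of~\cite{bb05}.

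Unlike~\cite{jr13}, we only treat a constant diffusion coefficient and the Wasserstein distance of order~$1$. The results on~\eqref{eq:sp} concern monotone data.

\subsection*{Notations} For $u : \R \to \R^d$, we write $\|u\|_1 = \sum_\gamma \int|u^\gamma|\dd x$ and $\|u\|_\infty = \max_\gamma \sup |u^\gamma|$. For vectors of cumulative distribution functions, $\|u-v\|_1$ is the sum of the Wasserstein distances of order $1$ between the components. The set $\BV_M$ consists of the right-continuous $u : \R\to\R^d$ whose components have total variation at most $M$. For $h \in \R^N$, $|h|_1 = \sum_i|h_i|$. We write $i \sim j$ if $\gamma_i=\gamma_j$, and $i \nsim j$ otherwise. For $\kappa \in (0,1]$, $\rho_\kappa$ is a smooth even probability density supported in $[-\kappa,\kappa]$, and $H_\kappa = H*\rho_\kappa$.

\subsection*{Assumptions} The following two conditions are in force throughout.
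\begin{itemize}
  \item[(R)] Each $\lambda^\gamma$ is $C^1$ with a uniformly continuous gradient, and there is $\Lambda$ such that $|\lambda^\gamma| \leq \Lambda$ and $|\partial_\beta\lambda^\gamma| \leq \Lambda$ for all $\beta,\gamma$.
  \item[(USH)] There is $c>0$ such that $\inf\lambda^\gamma - \sup\lambda^{\gamma+1} \geq c$ for all $\gamma < d$.
\end{itemize}
The second one is the uniform strict hyperbolicity condition of~\cite{jr16}. By the maximum principle, only the values of $\lambda$ on a closed box containing the range of the data matter. A $C^1$ field satisfying (USH) on such a box has an extension satisfying (R) and (USH), with a smaller $c$.

Unless otherwise stated, constants only depend on $d$, $c$, $\Lambda$, the modulus of continuity of $\nabla\lambda$, and $M$. The value of $C$ may change at each occurrence.

\section{The parabolic system and the linearised particle system}\label{s:lin}

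\subsection{Solutions with a fixed viscosity} Let $u_0 \in \BV_M$. By a {\em solution} to~\eqref{eq:PDE} we mean a bounded classical solution on $(0,+\infty)\times\R$ such that $t\mapsto u_t-u_0$ is continuous from $[0,+\infty)$ to $L^1$, and $\|\partial_xu_t\|_1 + \sqrt t\,\|\partial_x u_t\|_\infty$ is bounded on bounded time intervals.

Following~\cite{j00}, we choose independent random pairs $(\bar X_0^\gamma, S^\gamma)$, with $|S^\gamma| \leq M$, such that $u_0^\gamma(x) = u_0^\gamma(-\infty) + \Exp[S^\gamma H(x-\bar X_0^\gamma)]$. For a cumulative distribution function we take $S^\gamma=1$. The next lemma is standard.

\begin{lem}\label{lem:wp}
  There is a unique solution $u_t =: \Sg^\sigma_t u_0$. It stays in $\BV_M$ and
  \begin{equation}\label{eq:nl}
    u_t^\gamma(x) = u_0^\gamma(-\infty) + \Exp[S^\gamma H(x-\bar X_t^\gamma)], \qquad \dd \bar X^\gamma_t = \lambda^\gamma(u_t(\bar X^\gamma_t))\dd t + \sigma \dd W^\gamma_t.
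  \end{equation}
  If $\tilde u$ is the solution associated with $\tilde u_0 \in \BV_M$ and with another field $\tilde\lambda$ satisfying (R), then
  \begin{equation}\label{eq:crude}
    \|u_t-\tilde u_t\|_1 \leq C(\sigma,t)\big(\|u_0-\tilde u_0\|_1 + \|\lambda-\tilde\lambda\|_\infty\big).
  \end{equation}
\end{lem}
\begin{proof}
  Given a bounded measurable $u$, solve the second equation of~\eqref{eq:nl} and call $\Phi(u)$ the right-hand side of the first. By Girsanov's theorem and Pinsker's inequality,
  \begin{equation*}
    \|\Phi(u)_t-\Phi(v)_t\|_\infty^2 \leq C\sigma^{-2}\int_0^t\|u_s-v_s\|_\infty^2\dd s,
  \end{equation*}
  so $\Phi$ has a fixed point. The drift being bounded, $\bar X^\gamma_t$ has a density $p_t^\gamma$, which is $O(t^{-1/2})$ on bounded time intervals~\cite{aronson}, and $|\partial_xu^\gamma_t| \leq Mp^\gamma_t$. Integrating the Fokker--Planck equation in space gives~\eqref{eq:PDE}, in the classical sense by interior regularity. Finally, subtracting the equations for two solutions yields
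  \begin{equation*}
    \frac{\dd}{\dd t}\|u_t-\tilde u_t\|_1 \leq C\big(\|\partial_xu_t\|_\infty + \|\partial_x\tilde u_t\|_\infty\big)\|u_t-\tilde u_t\|_1 + C\|\lambda-\tilde\lambda\|_\infty,
  \end{equation*}
  whence uniqueness and~\eqref{eq:crude}.
\end{proof}

\subsection{Transversality} The condition (USH) bounds the time that two particles of different types spend together, whatever the value of $\sigma$. This is the probabilistic form of the transversal interaction estimate of~\cite[Section~7]{bb05}.

\begin{lem}\label{lem:transv}
  Let $\dd Z_t = \beta_t\dd t + \sqrt2\,\sigma\dd B_t$, where $B$ is a Brownian motion and $\beta \geq c$ is bounded and progressively measurable. Then $\Exp\int_0^{\infty}\rho_\kappa(Z_t)\dd t \leq 1/c$. In particular,
  \begin{equation}\label{eq:transv}
    \int_0^{\infty}\!\!\int_\R p^\beta_t(x) p^\gamma_t(x)\dd x\dd t \leq \frac1c \qquad \text{for } \beta\neq\gamma.
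  \end{equation}
\end{lem}
\begin{proof}
  Let $k$ be the convolution of $\rho_\kappa$ with $z \mapsto c^{-1}\min(1,e^{-cz/\sigma^2})$. Then $0 \leq k \leq 1/c$, $k' \leq 0$ and $\sigma^2k''+ck' = -\rho_\kappa$, so the first claim follows from It\^o's formula. For the second one, apply it to the difference of the independent processes $\bar X^\beta$ and $\bar X^\gamma$, and let $\kappa\to0$ using Fatou's lemma.
\end{proof}

\subsection{The linearised particle system}\label{ss:lin} Space and time can be rescaled by the factor $\sigma^2$, so we take $\sigma=1$. We smooth the interaction between different types and, in view of Section~\ref{s:visc}, allow signed weights. Fix $\kappa\in(0,1]$, weights $s_1,\ldots,s_N \in [-M,M]$, and a function $H^0$ equal either to $H$ or to $H_\kappa$. Define $U_i(x) \in \R^d$ by
\begin{equation*}
  U_i^{\gamma_i}(x) := \frac1n\sum_{j \sim i}s_jH^0(x_i-x_j), \qquad U_i^\beta(x) := \frac1n\sum_{j:\gamma_j=\beta}s_jH_\kappa(x_i-x_j) \quad \text{for } \beta\neq\gamma_i.
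\end{equation*}
Under $\Pr_x$, let $X$ be the strong Markov process started at $x$ and solving
\begin{equation}\label{eq:spk}
  \dd X^i_t = b^\kappa_i(X_t)\dd t + \dd W^i_t, \qquad b_i^\kappa := \lambda^{\gamma_i}(U_i).
\end{equation}
For $i\nsim j$, let
\begin{equation*}
  G_{ij}(x) := \frac1n\,\partial_{\gamma_j}\lambda^{\gamma_i}(U_i(x))\,\rho_\kappa(x_i-x_j), \qquad V_i := \sum_{j\nsim i}s_jG_{ij}.
\end{equation*}
The {\em linearised particle system} is the linear differential equation in $\R^N$
\begin{equation}\label{eq:lin}
  \dot h_i = V_i(X_t)h_i - s_i\sum_{j\nsim i}G_{ij}(X_t)h_j.
\end{equation}
If all the weights equal $1$ and $H^0=H$, it reads $\dot h = Db^\kappa(X_t)h$, the Jacobian matrix being computed away from the hyperplanes $\{x_i=x_j\}$, $i\sim j$.

\begin{theo}\label{theo:key}
  There exist constants $C$ and $n_0$ such that, for all $n \geq n_0$, all choices of $\kappa$, $H^0$ and the weights, and all $x, h(0) \in \R^N$,
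  \begin{equation*}
    \sup_{t\geq0}\Exp_x|h(t)|_1 \leq C|h(0)|_1.
  \end{equation*}
\end{theo}

\begin{rk}\label{rk:sign}
  Consider one particle started at $0$, with drift $\ell_->0$ on the left of $0$ and $\ell_+>0$ on the right. Its total occupation density $L$ at $0$ is exponential with mean $1/\ell_+$, and the analogue of $\exp\int V_i$ is $J = e^{(\ell_+-\ell_-)L}$. One always has $\Exp J = \ell_+/\ell_-$. However, $\Exp\, e^{|\ell_+-\ell_-|L}$ is infinite when $\ell_- \geq 2\ell_+$, and $\Exp J^p$ is infinite when $p(\ell_+-\ell_-) \geq \ell_+$. So the sign of $V_i$ has to be used, and only moments of order close to $1$ are available.
\end{rk}

\section{Stability of the linearised particle system}\label{s:key}

This section contains the proof of Theorem~\ref{theo:key}. The diagonal part of~\eqref{eq:lin} is controlled in Subsection~\ref{ss:diag}, and the off-diagonal part in Subsection~\ref{ss:off}.

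Let $\Gen$ be the generator of~\eqref{eq:spk}. If $\gamma_i<\gamma_j$, we set $z_{ij}=z_{ji} := x_i-x_j$ and $Z_{ij}=Z_{ji} := X^i-X^j$. This process has a drift in $[c,2\Lambda]$ and quadratic variation $2t$. Let
\begin{equation*}
  L_{ij}(t) := \int_0^t\rho_\kappa(Z_{ij}(s))\dd s, \qquad J_i(s,t) := \exp\int_s^tV_i(X_r)\dd r.
\end{equation*}
With $C_0 := dM\Lambda$, we have
\begin{equation}\label{eq:VL}
  |V_i(X_t)|\dd t \leq \frac{C_0}{N}\sum_{j\nsim i}\dd L_{ij}(t), \qquad |s_iG_{ij}(X_t)|\dd t \leq \frac{C_0}{N}\dd L_{ij}(t).
\end{equation}

\subsection{Local times and interaction potentials} Time will be cut into blocks of length $T \geq \max(2,2/c)$. {\em Until $T$ is fixed in the proof of Proposition~\ref{prop:moment}, constants do not depend on it.} Let
\begin{equation*}
  \chi(z) := e^{-|z|/T}, \qquad \psi(z) := \frac{1}{1+e^{z/T}}.
\end{equation*}
For $i\neq j$, let $E_{ij}$ be the event that $|X^i_t-X^j_t| \leq 1$ for some $t \leq T$.

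\begin{lem}\label{lem:L}
  Let $C_1 := 2\Lambda+2$. The following estimates hold for all $x$.
  \begin{enumerate}
    \item[(i)] For $i\nsim j$ and all integers $k \geq 1$, $\Exp_xL_{ij}(\infty)^k \leq k!\,c^{-k}$.
    \item[(ii)] For all $\theta>0$, there is $C_\theta$ such that $\Exp_x e^{\theta L_{ij}(T)} \leq e^{C_\theta T}$ for $i \nsim j$.
    \item[(iii)] For $i\neq j$, $\Pr_x(E_{ij}) \leq e^{-|x_i-x_j|+C_1T}$ and $\Pr_x(E_{ij}) \leq e^{C_1}\chi(x_i-x_j)$.
  \end{enumerate}
  The last two remain true for any drift whose components are bounded by $\Lambda$.
\end{lem}
\begin{proof}
  We use Khasminskii's lemma: if a nonnegative additive functional has mean at most $a$ on a time interval, for all starting points, then its $k$-th moment on this interval is at most $k!\,a^k$. With Lemma~\ref{lem:transv}, this gives (i). It\^o's formula for a $1$-Lipschitz function with second derivative $\rho_\kappa$ gives $\Exp_xL_{ij}(t) \leq \sqrt{2t}+4\Lambda t$. Hence $\Exp_xe^{\theta L_{ij}(t)} \leq 2$ for some $t>0$ depending on $\theta$, and (ii) follows from the Markov property.

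  On $E_{ij}$, the martingale part of $X^i-X^j$ moves by at least $y = |x_i-x_j|-1-2\Lambda T$ in a prescribed direction. By Doob's inequality, this has probability at most $e^{-y+T}$. The second bound in (iii) follows from the first, since $\min(1,a) \leq a^{1/T}$.
\end{proof}

By~\eqref{eq:VL}, Jensen's inequality and (ii), each moment of $J_i(0,T)$ is bounded by a constant depending on its order and on $T$. We shall use this fact freely.

We now introduce the following functions from $\R^N$ to $[0,1]$:
\begin{gather*}
  m_i := \frac1N\sum_{j\nsim i}\chi(z_{ij}), \qquad \nu_i := \frac1N\sum_{j\sim i}\chi(x_i-x_j), \qquad q_i := \frac1N\sum_{j\nsim i}\psi(z_{ij}),\\
  \bm := \frac1N\sum_im_i, \qquad Q := \frac1N\sum_iq_i.
\end{gather*}
Thus $m_i$ and $\nu_i$ measure the mass near the particle $i$, respectively of the other types and of its own type, and $q_i$ measures the mass that it has still to cross. Note that $\nu_i \geq 1/N$. Since $\chi(x_j-x_k) \geq \chi(x_j-x_i)\chi(x_k-x_i)$,
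\begin{equation}\label{eq:mnu}
  \bm \geq \nu_i\,m_i.
\end{equation}
We write $\Delta q_i := q_i(X_T)-q_i(X_0)$ and $\Delta Q := Q(X_T)-Q(X_0)$. Let $\G_i$ be the event that $X^i_T-X^i_0$ lies within distance $cT/2$ of the interval $[T\inf\lambda^{\gamma_i},T\sup\lambda^{\gamma_i}]$.

\begin{lem}\label{lem:pot}
  Let $c_1 := c/16$. There is $c_2>0$ such that the following holds for $T$ large enough.
  \begin{enumerate}
    \item[(i)] If $0\leq\theta\leq c_1T$, then $\Gen e^{\theta q_i} \leq -c_1\theta T^{-1}m_ie^{\theta q_i}$. If $0\leq\theta\leq c_1NT/2$, then $\Gen e^{\theta Q} \leq -c_1\theta T^{-1}\bm e^{\theta Q}$.
    \item[(ii)] If $0\leq\theta\leq c_1T$, then $\Exp_xe^{\theta\Delta q_i} \leq 1-c_2\min(\theta m_i(x),1)$.
    \item[(iii)] There are random variables $R$ and $R_i$, with variances at most $C/N$, such that $\Delta Q \leq R$, $\Delta q_i \leq R_i$ on $\G_i$, and
    \begin{equation*}
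      \Exp_xR \leq -c_2\bm(x), \qquad \Exp_xR_i \leq -c_2m_i(x).
    \end{equation*}
  \end{enumerate}
\end{lem}
\begin{proof}
  We have $\chi/(4T) \leq -\psi' \leq \chi/T$ and $|\psi''| \leq |\psi'|/T$. Therefore
  \begin{equation*}
    -\frac{C m_i}{T} \leq \Gen q_i \leq -\frac{c\,m_i}{8T}, \qquad |\nabla q_i|^2 \leq \frac{2m_i}{T^2}.
  \end{equation*}
  Likewise $\Gen Q \leq -c\bm/(8T)$, and $|\partial_kQ| \leq 2m_k/(NT)$ gives $|\nabla Q|^2 \leq 4\bm/(NT^2)$. Now (i) follows from the identity $\Gen e^{\theta f} = (\theta\Gen f + \theta^2|\nabla f|^2/2)e^{\theta f}$.

  Let $m = m_i(x)$ and $t \leq T$. The ratio $\chi(Z_{ij}(t))/\chi(z_{ij})$ lies between $e^{-\zeta_j}$ and $e^{\zeta_j}$, where $\zeta_j = |Z_{ij}(t)-z_{ij}|/T$ satisfies $\Exp_xe^{\zeta_j} \leq C$. Hence $\Exp_xm_i(X_t) \leq Cm$ and, by concavity of the logarithm, $\Exp_x\log m_i(X_t) \geq \log m-C$. The first bound implies $\Exp_xq_i(X_t)-q_i(x) \geq -Cmt/T$. By (i) and Jensen's inequality,
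  \begin{align*}
    \Exp_xe^{\theta\Delta q_i} &\leq 1-\frac{c_1\theta}{T}\int_0^T\Exp_x\big[m_i(X_t)e^{\theta(q_i(X_t)-q_i(x))}\big]\dd t\\
    &\leq 1-c_1e^{-C}\theta m\int_0^1e^{-C\theta ms}\dd s,
  \end{align*}
  which proves (ii).

  By (USH), $Z_{jk}(T) \geq z_{jk}+cT/2-|W^j_T|-|W^k_T|$ for all $j\nsim k$, and on $\G_i$, $Z_{ij}(T) \geq z_{ij}+cT/2-|W^j_T|$. Since $\psi$ decreases, we may take
  \begin{align*}
    R &:= \frac1{N^2}\sum_j\sum_{k\nsim j}\big\{\psi(z_{jk}+cT/2-|W^j_T|-|W^k_T|)-\psi(z_{jk})\big\},\\
    R_i &:= \frac1N\sum_{j\nsim i}\big\{\psi(z_{ij}+cT/2-|W^j_T|)-\psi(z_{ij})\big\}.
  \end{align*}
  Changing one of the independent variables $W^j_T$ changes these sums by at most $2/N$, so the Efron--Stein inequality bounds their variances. For $z\in\R$ and $\zeta\geq0$,
  \begin{equation*}
    \psi(z+cT/2-\zeta)-\psi(z) \leq \Big(-\frac c8e^{-c/2} + \frac\zeta Te^{c/2+\zeta/T}\Big)\chi(z).
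  \end{equation*}
  When $\zeta \leq |W^j_T|+|W^k_T|$, the second term in the bracket has mean $O(T^{-1/2})$. This proves (iii).
\end{proof}

\subsection{Growth along one particle}\label{ss:diag} We fix $i$ and write $J := J_i(0,T)$. We estimate $J$ first when few particles of the other types are nearby, and then when few particles of the same type are nearby.

\begin{lem}\label{lem:weak}
  There exist $\mu_0>0$ and $C_2$ such that $\Exp_xJ^6 \leq 1+C_2m_i(x)$ whenever $m_i(x) \leq \mu_0$.
\end{lem}
\begin{proof}
  Let $\theta = 12C_0$ and $r = 2(C_1+C_\theta)$. Call $j\nsim i$ {\em near} if $|z_{ij}| \leq rT$, and {\em far} otherwise. The number of near particles is $fN$, with $f \leq e^rm_i(x)$. If $\theta f \leq c/2$, which we ensure by the choice of $\mu_0$, then Jensen's inequality and Lemma~\ref{lem:L}(i) give
  \begin{equation*}
    \Exp_x\exp\Big(\frac\theta N\sum_{j\text{ near}}L_{ij}(T)\Big) \leq \frac1{1-\theta f/c} \leq 1+\frac{2\theta e^r}{c}m_i(x).
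  \end{equation*}
  If $j$ is far, then by the strong Markov property and Lemma~\ref{lem:L}(ii)--(iii),
  \begin{equation*}
    \Exp_xe^{\theta L_{ij}(T)}-1 \leq \Pr_x(E_{ij})e^{C_\theta T} \leq e^{-|z_{ij}|/2} \leq \chi(z_{ij}).
  \end{equation*}
  By Jensen's inequality again, $\Exp_x\exp(\frac\theta N\sum_{j\text{ far}}L_{ij}(T)) \leq 1+m_i(x)$. We conclude by~\eqref{eq:VL} and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the only place where the sign of $V_i$ is used.

\begin{lem}\label{lem:strong}
  There exists $C_3$ such that
  \begin{equation*}
    \Exp_x[J\one_{\G_i}] \leq C_3T+o(1), \qquad \Exp_x[J\one_{\G_i^c}] \leq C_3e^{-c^2T/8}+o(1),
  \end{equation*}
  where, for fixed $T$, the terms $o(1)$ vanish when $\nu_i(x)\to0$, uniformly in $x$, $n$, $\kappa$, $H^0$ and the weights.
\end{lem}
\begin{proof}
  Let $\gamma=\gamma_i$. Recall that $\nu_i(x)\to0$ forces $N\to+\infty$.

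  {\bf Step 1.} We decouple the particle $i$ from the others. For $j\neq i$, define $\tilde b_j$ as $b^\kappa_j$, with the term of index $i$ deleted from $U_j$. Define $\tilde b_i$ as $b^\kappa_i$, with the coordinate $U_i^\gamma$ frozen at its initial value $U_i^\gamma(x)$. Let $\tilde\Pr$ be the law on $[0,T]$ of the diffusion with drift $\tilde b$ started at $x$.

  For $j \sim i$, $j \neq i$, the quantity $H^0(X^i-X^j)$ is constant on $[0,T]$ outside $E_{ij}$. Thus
  \begin{equation*}
    D := \sup_{t\leq T}|U^\gamma_i(X_t)-U^\gamma_i(x)| \leq \frac Mn\sum_{j\sim i,\,j\neq i}\one_{E_{ij}},
  \end{equation*}
  and $\tilde\Exp D \leq C\nu_i(x)$ by Lemma~\ref{lem:L}(iii). Along the path, $|b^\kappa_i-\tilde b_i| \leq \Lambda D$ and $|b^\kappa_j-\tilde b_j| \leq C_0/N$ for $j \neq i$. So $\int_0^T|b^\kappa-\tilde b|^2\dd t \leq CT(D^2+1/N)$ is bounded and tends to $0$ in probability. The Girsanov density $\dd\Pr_x/\dd\tilde\Pr$ is therefore bounded in $L^4(\tilde\Pr)$ and tends to $1$ in $L^2(\tilde\Pr)$.

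  Under $\tilde\Pr$, the process $(X^j)_{j\neq i}$ is autonomous, and $\dd X^i_t = \ell(t,X^i_t)\dd t+\dd\tilde W_t$ for a Brownian motion $\tilde W$ independent of it. Here $\ell(t,y)$ is the value of $\lambda^\gamma$ at the point with coordinates $U_i^\gamma(x)$ and $\frac1n\sum_{\gamma_j=\beta}s_jH_\kappa(y-X^j_t)$, $\beta\neq\gamma$. Let
  \begin{equation*}
    \tilde J_t := \exp\int_0^t\partial_y\ell(s,X^i_s)\dd s.
  \end{equation*}
  If $\omega$ is the modulus of continuity of $\nabla\lambda$, then
  \begin{equation*}
    |\log J-\log\tilde J_T| \leq \frac{C\omega(D)}{N}\sum_{j\nsim i}L_{ij}(T),
  \end{equation*}
  which tends to $0$ in probability. Both $J$ and $\tilde J_T$ are bounded in $L^4(\tilde\Pr)$ by Lemma~\ref{lem:L}(ii). Hence $\Exp_x[J\one_A] = \tilde\Exp[\tilde J_T\one_A]+o(1)$ for $A=\G_i$ and $A=\G_i^c$.

  {\bf Step 2.} We work under $\tilde\Pr$, conditionally on $(X^j)_{j\neq i}$. By the Feynman--Kac formula, the measure $k(t,y)\dd y = \tilde\Exp[\tilde J_t\,;X^i_t\in\dd y]$ solves $\partial_tk = \frac12\partial_y^2k-\partial_y(\ell k)+(\partial_y\ell)k$. The derivatives of $\ell$ cancel, and $k$ is the fundamental solution of
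  \begin{equation}\label{eq:k}
    \partial_tk+\ell\,\partial_yk = \tfrac12\partial_y^2k, \qquad k(0,\cdot) = \delta_{x_i}.
  \end{equation}
  Aronson's estimate~\cite{aronson} gives $k(1,y) \leq Ce^{-(y-x_i)^2/C}$, with a constant that only depends on the bound $\Lambda$ on $\ell$. Since $\inf\lambda^\gamma \leq \ell \leq \sup\lambda^\gamma$, the constants and the two functions
  \begin{equation*}
    \exp\Big(-\frac c2(y-x_i-t\sup\lambda^\gamma)+\frac{c^2t}{8}\Big), \qquad \exp\Big(\frac c2(y-x_i-t\inf\lambda^\gamma)+\frac{c^2t}{8}\Big)
  \end{equation*}
  are supersolutions of~\eqref{eq:k}. By the maximum principle on $[1,T]$,
  \begin{equation*}
    k(T,y) \leq C\min\big(1,e^{-c\delta(y)/2+c^2T/8}\big),
  \end{equation*}
  where $\delta(y)$ is the distance from $y-x_i$ to $[T\inf\lambda^\gamma,T\sup\lambda^\gamma]$. It remains to integrate over $\{\delta\leq cT/2\}$ and over $\{\delta>cT/2\}$.
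\end{proof}

\begin{prop}\label{prop:moment}
  There exist $p>1$, $C$ and $n_1$ such that $\Exp_x\sup_{t\geq0}J_i(0,t)^p \leq C$ for all $n\geq n_1$, all $i$ and all $x$.
\end{prop}
\begin{proof}
  {\bf Step 1.} We fix the length of the blocks. Let $\mu = \min(\mu_0,c_2/C_2)$, and choose $T$ so large that Lemma~\ref{lem:pot} applies, $6\sqrt T \leq c_1T$, $6c_2\sqrt T \geq C_2$, and
  \begin{equation}\label{eq:T}
    C_3Te^{-c_2\mu\sqrt T/2}+C_3e^{\sqrt T-c^2T/8} \leq \frac18.
  \end{equation}
  From now on $T$ is a constant. For a constant $K$ to be chosen, let
  \begin{equation*}
    Y_0 := Je^{\sqrt T\Delta q_i}, \qquad Y := Y_0e^{K\Delta Q}.
  \end{equation*}
  Our aim is to find $p_0>1$ such that $\Exp_xY^{p_0} \leq 1$ for all $x$.

  {\bf Step 2.} Assume that $m_i(x)>\mu$. By Lemma~\ref{lem:pot}(iii) and Chebyshev's inequality, $\Delta q_i \leq -c_2\mu/2$ on $\G_i$, except on an event of probability at most $C/N$. In any case $\Delta q_i\leq1$. Lemma~\ref{lem:strong} and~\eqref{eq:T} then give $\Exp_xY_0 \leq 1/8+o(1)$ as $\nu_i(x)\to0$. We fix $\nu>0$ such that $\Exp_xY_0 \leq 1/4$ when $\nu_i(x)\leq\nu$.

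  If $\nu_i(x)>\nu$, then $\bm(x) \geq \mu\nu$ by~\eqref{eq:mnu}. As $\Exp_xY_0$ is bounded by a constant, we can fix $K$ such that, in both cases, $e^{-Kc_2\bm(x)}\Exp_xY_0 \leq 1/4$. By Lemma~\ref{lem:pot}(iii) again, $\Delta Q \leq -c_2\bm(x)+N^{-1/4}$ outside an event of probability at most $CN^{-1/2}$. Since $\Exp_xY^2 \leq C$, we obtain $\Exp_xY \leq 1/2$ for $n$ large enough. By H\"older's inequality,
  \begin{equation*}
    \Exp_xY^{p_0} \leq (\Exp_xY)^{2-p_0}(\Exp_xY^2)^{p_0-1} \leq 1
  \end{equation*}
  for a constant $p_0\in(1,2)$ close enough to $1$.

  {\bf Step 3.} Assume that $m := m_i(x)\leq\mu$. For $n$ large enough, $6K \leq c_1NT/2$, so that $\Exp_xe^{6K\Delta Q}\leq1$ by Lemma~\ref{lem:pot}(i). By H\"older's inequality, Lemma~\ref{lem:weak} and Lemma~\ref{lem:pot}(ii),
  \begin{equation*}
    (\Exp_xY^2)^3 \leq (1+C_2m)\big(1-c_2\min(6\sqrt Tm,1)\big) \leq (1+C_2m)(1-C_2m) \leq 1.
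  \end{equation*}
  Thus $\Exp_xY^{p_0}\leq1$ in this case too.

  {\bf Step 4.} By the Markov property, the $p_0$-th power of
  \begin{equation*}
    J_i(0,kT)\exp\big(\sqrt Tq_i(X_{kT})+KQ(X_{kT})\big), \qquad k = 0,1,\ldots,
  \end{equation*}
  is a nonnegative supermartingale. Since $q_i$ and $Q$ are bounded, we get
  \begin{equation*}
    \Pr_x\Big(\sup_kJ_i(0,kT)\geq y\Big) \leq Cy^{-p_0}.
  \end{equation*}
  Let $y>1$ and let $\tau$ be the first time at which $J_i(0,\cdot)$ reaches $y$. By~\eqref{eq:VL} and Lemma~\ref{lem:L}(i), conditionally on $\tau<+\infty$, we have $\int_\tau^{\infty}|V_i|\dd t \leq 2C_0/c$ with probability at least $1/2$. In that case $J_i(0,t) \geq ye^{-2C_0/c}$ for all $t\geq\tau$. Hence $\Pr_x(\tau<+\infty) \leq Cy^{-p_0}$, and any $p\in(1,p_0)$ is suitable.
\end{proof}

\subsection{Exchanges between types}\label{ss:off} The off-diagonal part of~\eqref{eq:lin} is not small. But a perturbation passed on by one particle is spread over many, and after a suitable discount, most of these have little interaction ahead of them. This makes two successive exchanges small.

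\begin{proof}[Proof of Theorem~\ref{theo:key}]
  We keep the value of $T$ fixed above. Let $A\geq1$ be a parameter, of which the constants $C$ will not depend.

  {\bf Step 1.} For measurable $f : \{1,\ldots,N\}\times\R^N\to[0,+\infty]$, let
  \begin{equation*}
    \K f(i,x) := \frac{C_0}{N}\sum_{j\nsim i}\Exp_x\int_0^{\infty}J_i(0,t)\,e^{A(Q(X_t)-Q(x))}f(j,X_t)\dd L_{ij}(t).
  \end{equation*}
  By linearity we may assume that $h(0)$ is the $i_0$-th vector of the canonical basis. Iterating Duhamel's formula in~\eqref{eq:lin} and using~\eqref{eq:VL}, we get $|h(t)|_1 \leq \sum_{k\geq0}\Theta_k$, where $\Theta_0 = J_{i_0}(0,t)$ and, with $t_0=0$,
  \begin{equation*}
    \Theta_k = \Big(\frac{C_0}N\Big)^k\sum_{i_1,\ldots,i_k}\int_{0<t_1<\cdots<t_k<t}J_{i_k}(t_k,t)\prod_{l=1}^kJ_{i_{l-1}}(t_{l-1},t_l)\dd L_{i_{l-1}i_l}(t_l).
  \end{equation*}
  The sum runs over the sequences with $i_l\nsim i_{l-1}$. By Proposition~\ref{prop:moment}, the conditional mean of $J_{i_k}(t_k,t)$ at time $t_k$ is at most $C$. Moreover $1 \leq e^A\prod_le^{A(Q(X_{t_l})-Q(X_{t_{l-1}}))}$, because $0\leq Q\leq1$. The Markov property gives
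  \begin{equation*}
    \Exp_x\Theta_k \leq Ce^A\,\K^k1(i_0,x).
  \end{equation*}
  As $\K$ is a positive operator, it is enough to find $A$ such that $\K1\leq C$ and $\K^21\leq1/2$ for $n$ large enough.

  {\bf Step 2.} Let $I_t := c_1T^{-1}\int_0^t\bm(X_s)\dd s$. By Lemma~\ref{lem:pot}(i), $e^{\theta(Q(X_t)-Q(x)+I_t)}$ is a supermartingale for $\theta=c_1NT/2$. Therefore
  \begin{equation*}
    \Pr_x\Big(\sup_te^{A(Q(X_t)-Q(x)+I_t)}\geq y\Big) \leq y^{-\theta/A},
  \end{equation*}
  and any given moment of this supremum is at most $2$ once $n$ is large, depending on $A$. Fix $p'\in(1,p)$, and let $r$ be its conjugate exponent. By Proposition~\ref{prop:moment}, for such $n$ the variable $\sup_tJ_i(0,t)e^{A(Q(X_t)-Q(x)+I_t)}$ has norm at most $C$ in $L^{p'}(\Pr_x)$. Hence
  \begin{equation}\label{eq:Kf}
    \K f(i,x) \leq \frac CN\sum_{j\nsim i}\Big\|\int_0^{\infty}e^{-AI_t}f(j,X_t)\dd L_{ij}(t)\Big\|_{L^r(\Pr_x)}.
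  \end{equation}
  Let $\alpha = 1/(2r-1) \in (0,1)$ and
  \begin{equation*}
    a_i(x) := \frac1N\sum_{j\nsim i}\Exp_x\int_0^{\infty}e^{-AI_t}\dd L_{ij}(t) \leq \frac1c.
  \end{equation*}
  We interpolate $L^r$ between $L^1$ and $L^{2r}$ in~\eqref{eq:Kf}, and use Lemma~\ref{lem:L}(i) and concavity. This gives
  \begin{equation}\label{eq:K1}
    \K1(i,x) \leq Ca_i(x)^\alpha \leq C.
  \end{equation}

  {\bf Step 3.} We show that the $a_i$ are small on average. For $\eta\in(0,1]$, let $k$ be the convolution of $\rho_\kappa$ with $z\mapsto\eta e^{-|z|/\eta}$. Then $0\leq k\leq e\eta\chi$, $|k'|\leq k/\eta$ and $k'' = -2\rho_\kappa+k/\eta^2$. So the drift of $k(Z_{ij})$ is at most $-2\rho_\kappa(Z_{ij})+C\chi(Z_{ij})/\eta$. It\^o's formula for the nonnegative process $e^{-AI_t}N^{-2}\sum_i\sum_{j\nsim i}k(Z_{ij}(t))$ yields
  \begin{equation*}
    \frac2N\sum_ia_i(x) \leq e\eta+\frac C\eta\,\Exp_x\int_0^{\infty}e^{-AI_t}\dd I_t \leq e\eta+\frac{C}{\eta A}.
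  \end{equation*}
  With $\eta=A^{-1/2}$, we obtain
  \begin{equation}\label{eq:avg}
    \frac1N\sum_ia_i(x) \leq CA^{-1/2}.
  \end{equation}

  {\bf Step 4.} By the Markov property, $e^{-AI_t}a_j(X_t)$ is the conditional mean at time $t$ of $N^{-1}\sum_{l\nsim j}\int_t^{\infty}e^{-AI_s}\dd L_{jl}(s)$. It is therefore a supermartingale with values in $[0,1/c]$. Let $a_j^*$ be the supremum of its right-continuous version; changing the version does not affect integrals against the absolutely continuous measures $\dd L_{ij}$. We have $\Pr_x(a_j^*\geq y)\leq a_j(x)/y$, and since $2r\alpha>1$, it follows that $\Exp_x(a^*_j)^{2r\alpha}\leq Ca_j(x)$.

  We now apply~\eqref{eq:Kf} to $f=\K1$. By~\eqref{eq:K1}, $e^{-AI_t}f(j,X_t) \leq C(a_j^*)^\alpha$ for almost every $t$. Using Lemma~\ref{lem:L}(i), concavity and~\eqref{eq:avg}, we get
  \begin{align*}
    \K^21(i,x) &\leq \frac CN\sum_{j\nsim i}\|(a_j^*)^\alpha\|_{L^{2r}(\Pr_x)}\|L_{ij}(\infty)\|_{L^{2r}(\Pr_x)}\\
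    &\leq C\Big(\frac1N\sum_ja_j(x)\Big)^{1/(2r)} \leq CA^{-1/(4r)}.
  \end{align*}
  We choose $A$ so that the right-hand side is at most $1/2$, and then $n_0$ as required by Step~2.
\end{proof}

\section{Propagation of chaos, uniformly in the viscosity}\label{s:chaos}

We return to the particle system~\eqref{eq:sp}, and denote by $P_t$ its transition semigroup. In this section $M=1$, so that constants only depend on $\lambda$.

\subsection{Stability of the particle system} Let $\mathrm{Lip}$ be the set of $f:\R^N\to\R$ such that $|f(x)-f(y)| \leq \|u[x]-u[y]\|_1$ for all $x,y$. The right-hand side is the minimum of $n^{-1}\sum_i|x_i-y_{\pi(i)}|$ over the permutations $\pi$ that preserve types. So $f\in\mathrm{Lip}$ if and only if $f$ is invariant under these permutations and Lipschitz continuous with $|\partial_if|\leq1/n$.

\begin{theo}\label{theo:stab}
  There exist $C$ and $n_0$ such that the following holds for all $n\geq n_0$, $\sigma>0$, $t\geq0$ and $f\in\mathrm{Lip}$.
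  \begin{enumerate}
    \item[(i)] For all $x,y\in\R^N$, $|P_tf(x)-P_tf(y)| \leq C\|u[x]-u[y]\|_1$.
    \item[(ii)] Let $\dd\bar X_s = \bar b(s)\dd s+\sigma\dd W_s$ in $\R^N$, with $\bar X_0$ integrable and $\bar b$ bounded and progressively measurable. Then
    \begin{equation*}
      |\Exp f(\bar X_t)-\Exp P_tf(\bar X_0)| \leq \frac Cn\sum_{i=1}^N\Exp\int_0^t|\bar b_i(s)-b_i(\bar X_s)|\dd s.
    \end{equation*}
  \end{enumerate}
\end{theo}

By Kantorovich duality, (i) means that the positions $X_t$ and $X_t'$ of two systems started at $x$ and $y$ can be coupled so that $\Exp\|u[X_t]-u[X'_t]\|_1 \leq C\|u[x]-u[y]\|_1$. This is the counterpart for systems of the contraction used in~\cite[Proposition~2.1]{jr13}.

\begin{proof}
  Both statements are invariant under the change $X_t\to\sigma^{-2}X_{\sigma^2t}$, so we take $\sigma=1$. By truncation and convolution with a symmetric kernel, we may assume that $f$ is smooth and bounded with all its derivatives.

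  Consider~\eqref{eq:spk} with unit weights and $H^0=H$, and let $g(t,x)=\Exp_xf(X_t)$. By the $L^q$ theory of parabolic equations with a bounded drift, $g$ belongs to $W^{1,2}_{q,\mathrm{loc}}$ for all finite $q$ and solves
  \begin{equation*}
    \partial_tg = \tfrac12\textstyle\sum_j\partial_j^2g+b^\kappa\cdot\nabla g.
  \end{equation*}
  Its gradient is continuous, and bounded on bounded time intervals. By uniqueness in law, $g$ has the same symmetry as $f$. Hence $\partial_ig=\partial_jg$ on the hyperplane $\{x_i=x_j\}$ whenever $i\sim j$.

  Away from these hyperplanes, $b^\kappa$ is $C^1$ with bounded derivatives. When one of them is crossed at a point lying on no other, the values of $b^\kappa_i$ and $b^\kappa_j$ are exchanged and the other components are continuous. Therefore $b^\kappa\cdot\nabla g$ does not jump, and its distributional gradient has no singular part. So $g_i := \partial_ig$ solves
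  \begin{equation*}
    \partial_tg_i = \Gen g_i+\sum_j(\partial_ib^\kappa_j)\,g_j,
  \end{equation*}
  where $\partial_ib^\kappa_j$ is the pointwise derivative. By the regularity theory of the heat equation, $g_i\in W^{1,2}_{q,\mathrm{loc}}$. If $h$ solves~\eqref{eq:lin}, the It\^o--Krylov formula~\cite[Section~2.10]{krylov} then shows that $s\mapsto\nabla g(t-s,X_s)\cdot h(s)$ is a bounded martingale on $[0,t]$. Thus
  \begin{equation*}
    \nabla g(t,x)\cdot h(0) = \Exp_x[\nabla f(X_t)\cdot h(t)],
  \end{equation*}
  and Theorem~\ref{theo:key} gives $|\partial_ig|\leq C/n$. This is (i) for the drift $b^\kappa$. The It\^o--Krylov formula for $g(t-s,\bar X_s)$ gives (ii) for this drift.

  Finally, when $\kappa\to0$, $b^\kappa\to b$ boundedly and almost everywhere. The Girsanov densities with respect to the Wiener measure converge in $L^1$, so that $g(t,\cdot)\to P_tf$ pointwise. Since $\bar X_s$ has a density for $s>0$, both estimates pass to the limit.
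\end{proof}

\subsection{Rate of convergence} We can now prove~\eqref{eq:intro1}, for general initial positions.

\begin{theo}\label{theo:chaos}
  There exists $C$, depending only on $\lambda$, with the following property. Let the components of $u_0$ be cumulative distribution functions with $\J(u_0)<+\infty$. Let $X$ solve~\eqref{eq:sp}, with $X_0$ independent of the Brownian motions. Then, for all $n\geq1$, $\sigma>0$ and $t\geq0$,
  \begin{equation*}
    \Exp\|u[X_t]-\Sg^\sigma_tu_0\|_1 \leq C\Big(\Exp\|u[X_0]-u_0\|_1+\frac{\J(u_0)+t+\sigma\sqrt t}{\sqrt n}\Big).
  \end{equation*}
  If the $X^i_0$ are independent with distribution functions $u_0^{\gamma_i}$, then $\Exp\|u[X_0]-u_0\|_1\leq\J(u_0)/\sqrt n$.
\end{theo}
\begin{proof}
  Let $u_t=\Sg^\sigma_tu_0$. The mean displacement of a particle, in~\eqref{eq:sp} or~\eqref{eq:nl}, is at most $\Lambda t+\sigma\sqrt t$. This settles the case $n<n_0$.

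  For $n\geq n_0$, let $\bar X^1,\ldots,\bar X^N$ be independent, with $\bar X^i$ a copy of the process of type $\gamma_i$ in~\eqref{eq:nl}. Its drift is $\bar b_i(s)=\lambda^{\gamma_i}(u_s(\bar X^i_s))$. By the Dvoretzky--Kiefer--Wolfowitz inequality and the formula for the binomial variance,
  \begin{equation*}
    \Exp|\bar b_i(s)-b_i(\bar X_s)| \leq C\,\Exp\|u_s-u[\bar X_s]\|_\infty \leq \frac C{\sqrt n}, \qquad \Exp\|u[\bar X_s]-u_s\|_1 \leq \frac{\J(u_s)}{\sqrt n}.
  \end{equation*}
  The function $f(x)=\|u[x]-u_t\|_1$ belongs to $\mathrm{Lip}$. By the two parts of Theorem~\ref{theo:stab},
  \begin{align*}
    \Exp f(X_t) &\leq \Exp P_tf(\bar X_0)+C\,\Exp\|u[X_0]-u[\bar X_0]\|_1\\
    &\leq \frac{\J(u_t)+Ct}{\sqrt n}+C\Big(\Exp\|u[X_0]-u_0\|_1+\frac{\J(u_0)}{\sqrt n}\Big).
  \end{align*}
  It remains to bound $\J(u_t)$. If $x_0$ is a median of $u_0^\gamma$, then for $y>0$,
  \begin{equation*}
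    1-u_t^\gamma(x_0+\Lambda t+2y) \leq 2u_0^\gamma(x_0+y)\big(1-u_0^\gamma(x_0+y)\big)+\Pr(\sigma W_t^\gamma>y).
  \end{equation*}
  Taking square roots, integrating, and treating the left tail in the same way, we get $\J(u_t)\leq C(\J(u_0)+t+\sigma\sqrt t)$.
\end{proof}

\begin{rk}
  The quantity $\J(u_0)$ is finite as soon as the initial laws have a moment of order larger than $2$. For constant velocities the particles are independent, and the central limit theorem shows that the order $n^{-1/2}$ cannot be improved.
\end{rk}

\section{The vanishing viscosity limit}\label{s:visc}

\subsection{Uniform stability for large data} In this subsection the data need not be monotone.

\begin{theo}\label{theo:visc}
  For every $M>0$, there exists $C$, depending only on $\lambda$ and $M$, such that for all $u_0,v_0\in\BV_M$, $\sigma,\sigma'>0$ and $t\geq0$,
  \begin{equation*}
    \|\Sg^\sigma_tu_0-\Sg^{\sigma'}_tv_0\|_1 \leq C\big(\|u_0-v_0\|_1+|\sigma-\sigma'|\sqrt t\,\big).
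  \end{equation*}
\end{theo}
\begin{proof}
  We may assume that $u_0-v_0\in L^1$. Mollifying $\lambda$, $u_0$ and $v_0$ does not worsen any of the constants in the assumptions. By~\eqref{eq:crude}, we may therefore suppose that they have been mollified. The solutions are then smooth, with derivatives bounded on bounded time intervals.

  Let $u$ be such a solution, and $\tau>0$. The linearisation of~\eqref{eq:PDE} around $u$ can be written
  \begin{equation}\label{eq:linPDE}
    \partial_tw^\gamma+\partial_x(\lambda^\gamma(u)w^\gamma)-\frac{\sigma^2}2\partial_x^2w^\gamma = \sum_{\beta\neq\gamma}\partial_\beta\lambda^\gamma(u)\big(w^\gamma\partial_xu^\beta-w^\beta\partial_xu^\gamma\big).
  \end{equation}
  Given a smooth and compactly supported $\varphi_\tau$ with $\|\varphi_\tau\|_\infty\leq1$, let $\varphi$ be the smooth bounded solution on $[0,\tau]$ of the adjoint system
  \begin{multline}\label{eq:adj}
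    \partial_t\varphi^\gamma+\lambda^\gamma(u)\partial_x\varphi^\gamma+\frac{\sigma^2}2\partial_x^2\varphi^\gamma\\
    +\sum_{\beta\neq\gamma}\big(\partial_\beta\lambda^\gamma(u)\varphi^\gamma-\partial_\gamma\lambda^\beta(u)\varphi^\beta\big)\partial_xu^\beta = 0.
  \end{multline}

  {\bf Step 1.} We prove that $\|\varphi_t\|_\infty\leq C$ for all $t\leq\tau$. By a rescaling, a time shift and a translation of the argument of $\lambda$, we may assume that $\sigma=1$, $t=0$ and $u_0(-\infty)=0$.

  Fix a type $\gamma_0$ and a point $x_0$. Consider~\eqref{eq:spk} with $H^0=H_\kappa$. Let the pairs $(X_0^j,s_j)$ be independent copies of $(\bar X_0^{\gamma_j},S^{\gamma_j})$, except that one particle $i_0$ of type $\gamma_0$ starts at $x_0$. Let
  \begin{equation*}
    u^{n,\gamma}_t := \frac1n\sum_{j:\gamma_j=\gamma}s_jH(\cdot-X^j_t),
  \end{equation*}
  so that $U_i(X_t)=\rho_\kappa*u^n_t(X^i_t)$. Let $h$ solve~\eqref{eq:lin}, starting from the $i_0$-th vector of the canonical basis. By It\^o's formula, the drift of $\sum_i\varphi^{\gamma_i}_t(X^i_t)h_i(t)$ is $\sum_i\mathcal R^{\gamma_i}_t[u^n_t](X^i_t)h_i(t)$, where
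  \begin{multline*}
    \mathcal R_t^\gamma[v] := \partial_t\varphi^\gamma+\lambda^\gamma(\rho_\kappa*v)\partial_x\varphi^\gamma+\tfrac12\partial_x^2\varphi^\gamma\\
    +\sum_{\beta\neq\gamma}\Big\{\partial_\beta\lambda^\gamma(\rho_\kappa*v)\,\varphi^\gamma\,(\rho_\kappa*\partial_xv^\beta)-\rho_\kappa*\big(\partial_\gamma\lambda^\beta(\rho_\kappa*v)\,\varphi^\beta\,\partial_xv^\beta\big)\Big\}.
  \end{multline*}
  Theorem~\ref{theo:key}, applied conditionally on the initial positions and the weights, gives $\Exp|h(t)|_1\leq C$ for $n\geq n_0$. Hence
  \begin{equation}\label{eq:phi0}
    |\varphi_0^{\gamma_0}(x_0)| \leq C+\int_0^\tau\Exp\big[|h(t)|_1\|\mathcal R_t[u^n_t]\|_\infty\big]\dd t.
  \end{equation}

  We first let $n\to+\infty$ with $\kappa$ fixed. The interaction is Lipschitz continuous, so the coupling argument of~\cite[Theorem~1.4]{sznitman} applies. For each type, the empirical law of the pairs $(X^j_t,s_j)$ converges weakly, in probability, to the law given by~\eqref{eq:nl} with $\lambda^\gamma(\rho_\kappa*u)$ in place of $\lambda^\gamma(u)$. Call $u^\kappa$ the corresponding function; it solves
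  \begin{equation*}
    \partial_tu^{\kappa,\gamma}+\lambda^\gamma(\rho_\kappa*u^\kappa)\partial_xu^{\kappa,\gamma}=\tfrac12\partial_x^2u^{\kappa,\gamma}, \qquad u_0^\kappa=u_0.
  \end{equation*}
  Weak convergence is uniform over bounded equi-Lipschitz families of test functions. So $\|\mathcal R_t[u^n_t]-\mathcal R_t[u^\kappa_t]\|_\infty\to0$ in probability. This quantity and $|h(t)|_1$ have deterministic bounds, which depend on $\kappa$ but not on $n$. Thus~\eqref{eq:phi0} yields
  \begin{equation*}
    |\varphi_0^{\gamma_0}(x_0)| \leq C+C\int_0^\tau\|\mathcal R_t[u^\kappa_t]\|_\infty\dd t.
  \end{equation*}

  We then let $\kappa\to0$. Duhamel's formula for the heat equation bounds $\partial_xu^\kappa$ and $\partial_x^2u^\kappa$ on $[0,\tau]\times\R$, uniformly in $\kappa$. The maximum principle and Gronwall's lemma give $u^\kappa-u=O(\kappa)$ uniformly, and by interpolation $\partial_xu^\kappa\to\partial_xu$ uniformly. So $\mathcal R_t[u_t^\kappa]$ converges uniformly to the left-hand side of~\eqref{eq:adj}, which is $0$. This proves the claim.

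  {\bf Step 2.} We come back to a general $\sigma$. Let $\bar X^\gamma$ be given by~\eqref{eq:nl}. By Step~1 and~\eqref{eq:adj}, the semimartingale $\varphi^\gamma_t(\bar X^\gamma_t)$ is bounded by $C$, and its drift is bounded by $C\sum_{\beta\neq\gamma}p^\beta_t(\bar X^\gamma_t)$. By~\eqref{eq:transv}, the time integral of this bound has mean at most $C$. It\^o's formula for the square gives $\sigma^2\Exp\int_0^\tau|\partial_x\varphi^\gamma_t(\bar X^\gamma_t)|^2\dd t\leq C$. Since $|\partial_xu^\gamma|\leq Mp^\gamma$, the Cauchy--Schwarz inequality yields
  \begin{equation}\label{eq:energy}
    \sigma\int_0^\tau\!\!\int_\R|\partial_xu^\gamma\,\partial_x\varphi^\gamma|\dd x\dd t \leq C\sqrt\tau.
  \end{equation}

  {\bf Step 3.} For $\theta\in[0,1]$, let $u$ now be the solution with initial condition $(1-\theta)u_0+\theta v_0\in\BV_M$ and parameter $\sigma_\theta=(1-\theta)\sigma+\theta\sigma'$. For smooth data it is differentiable in $\theta$. The derivative $w=\partial_\theta u$ is integrable, starts from $v_0-u_0$, and solves~\eqref{eq:linPDE} with the additional source $\sigma_\theta(\sigma'-\sigma)\partial_x^2u^\gamma$. Pairing with the solution of~\eqref{eq:adj},
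  \begin{equation*}
    \int_\R w_\tau\cdot\varphi_\tau\dd x = \int_\R(v_0-u_0)\cdot\varphi_0\dd x-\sigma_\theta(\sigma'-\sigma)\int_0^\tau\!\!\int_\R\partial_xu\cdot\partial_x\varphi\,\dd x\dd t.
  \end{equation*}
  By Step~1 and~\eqref{eq:energy}, the supremum over $\varphi_\tau$ gives $\|w_\tau\|_1\leq C\|u_0-v_0\|_1+C|\sigma-\sigma'|\sqrt\tau$. We conclude by integrating in $\theta$.
\end{proof}

\begin{rk}
  The homotopy on the initial condition is the one used in~\cite{bb05}. Differentiating in the viscosity and testing against an adjoint solution is in the spirit of Evans' adjoint method~\cite{evans}. The term $|\sigma-\sigma'|\sqrt t$ is sharp, as one sees with constant velocities and step initial data.
\end{rk}

\subsection{The hyperbolic limit} We now combine Theorems~\ref{theo:chaos} and~\ref{theo:visc}.

\begin{theo}\label{theo:limit}
  For every $u_0\in\BV_M$, $\Sg^\sigma_tu_0$ has a limit $\Sg^0_tu_0\in\BV_M$ when $\sigma\to0$. The family $\Sg^0$ is a semigroup, and Theorem~\ref{theo:visc} holds for all $\sigma,\sigma'\geq0$. Moreover:
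  \begin{enumerate}
    \item[(i)] In the setting of Theorem~\ref{theo:chaos}, for all $n \geq 1$, $\sigma>0$ and $t \geq 0$,
    \begin{equation*}
      \Exp\|u[X_t]-\Sg^0_tu_0\|_1 \leq C\Big(\Exp\|u[X_0]-u_0\|_1+\frac{\J(u_0)+t}{\sqrt n}+\sigma\sqrt t\Big).
    \end{equation*}
    \item[(ii)] Let $\eta\in C^2$ and $\vartheta\in C^1$ satisfy $\partial_\gamma\vartheta=\lambda^\gamma\partial_\gamma\eta$ and $\partial_\gamma^2\eta\geq0$ for all $\gamma$, on a closed box containing the range of $u_0$. Then $u_t=\Sg^0_tu_0$ satisfies $\partial_t\eta(u)+\partial_x\vartheta(u)\leq0$ in the sense of distributions, with equality if $\partial^2_\gamma\eta=0$ for all $\gamma$.
  \end{enumerate}
\end{theo}
\begin{proof}
  By Theorem~\ref{theo:visc}, $\Sg^\sigma_tu_0-u_0$ is Cauchy in $L^1$ when $\sigma\to0$, locally uniformly in $t$. The bound on the total variation and the stability estimate pass to the limit, and the latter allows us to pass to the limit in the semigroup identity. Point (i) is the triangle inequality. For (ii), the viscous solution satisfies
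  \begin{equation*}
    \partial_t\eta(u)+\partial_x\vartheta(u) = \frac{\sigma^2}2\partial_x^2\eta(u)-\frac{\sigma^2}2\sum_{\beta,\gamma}\partial_\beta\partial_\gamma\eta(u)\,\partial_xu^\beta\partial_xu^\gamma.
  \end{equation*}
  The first term on the right tends to $0$ in the sense of distributions. The terms with $\beta=\gamma$ have the required sign, and by~\eqref{eq:transv} the others are $O(\sigma^2)$ in $L^1$.
\end{proof}

\begin{rk}
  Let $e_k$ be the elementary symmetric polynomials in $u^1,\ldots,u^d$, with $e_{d+1}=0$, and take $\lambda^\gamma(u)=u^\gamma+e_1$ on a box where (USH) holds. By (ii), the limit solves the $d$ conservation laws
  \begin{equation*}
    \partial_te_k+\partial_x(e_1e_k-e_{k+1})=0.
  \end{equation*}
  It satisfies the entropy inequality for every $C^2$ entropy which is convex in $(e_1,\ldots,e_d)$, since the $e_k$ are affine in each $u^\gamma$. For $d=2$ this is the Leroux system. Monotone data reduce to cumulative distribution functions by an affine change of each component, so (i) derives this system from interacting diffusions, beyond the formation of shocks and with a rate. Fritz and T\'oth~\cite{ft} obtained it from a different model, a lattice gas with local interactions, along subsequences.
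\end{rk}

\subsection{Identification with the sticky particle semigroup} Let $D_n=\{y_1\leq\cdots\leq y_n\}$. For $y=(y^\gamma_k)\in D_n^d$, let $\hat b^\gamma_k(y)$ be obtained from $\lambda^\gamma(u[y](y^\gamma_k))$ by averaging the $\gamma$-th argument over $[(k-1)/n,k/n]$. In the {\em multitype sticky particle dynamics} of~\cite{jr16}, each type follows the sticky particle dynamics with velocities $\hat b^\gamma(y)$, and these are updated when different types cross. Sticky dynamics is normal reflection in $D_n$ (see~\cite{jr14,jr16}), so this dynamics reads
\begin{equation}\label{eq:mspd}
  y^\gamma = \Gamma\Big(y^\gamma(0)+\int_0^\cdot\hat b^\gamma(y(s))\dd s\Big), \qquad \gamma=1,\ldots,d.
\end{equation}
Here $\Gamma$ is the Skorokhod map of $D_n$, which is continuous for locally uniform convergence~\cite{tanaka}.

\begin{prop}\label{prop:mspd}
  Let $u_0$ be as in Theorem~\ref{theo:chaos}. If $\|u[y(0)]-u_0\|_1\to0$ when $n\to+\infty$, then $\|u[y(t)]-\Sg^0_tu_0\|_1\to0$ for all $t\geq0$. In particular, on such data $\Sg^0$ is the semigroup constructed in~\cite{jr16}.
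\end{prop}
\begin{proof}
  We begin with an observation. Suppose that $\Gamma$ is applied to a Lipschitz path whose velocities lie in $[\inf\lambda^\gamma,\sup\lambda^\gamma]$. At almost every time, the velocity of a cluster of the reflected path is the average of the input velocities over this cluster, so it lies in the same interval. By (USH), two particles of different types then meet at most once. This gives uniqueness for~\eqref{eq:mspd}, by induction over the finitely many crossing times, between which $\hat b$ is constant.

  Fix $n\geq n_0$. Let $\bar X$ solve~\eqref{eq:sp} from $y(0)$, with $\hat b$ in place of $b$. Its reordering $Y$ within each type solves~\eqref{eq:mspd} with $\sigma$ times a Brownian motion added to the input; see~\cite[Subsection~1.3]{jr13}. When $\sigma\to0$, the inputs are tight and their limit points are Lipschitz paths as above. Along the corresponding limits of $Y$, different types are apart at almost every time, so $\hat b(Y)$ converges almost everywhere. Hence $Y$ converges in probability to the solution $y$ of~\eqref{eq:mspd}.

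  The drifts $\hat b$ and $b$ differ by at most $\Lambda/n$ almost everywhere. We apply Theorem~\ref{theo:stab}(ii) to $\bar X$ and $f(x)=\|u[x]-\Sg^0_tu_0\|_1$, then Theorem~\ref{theo:limit}(i), and let $\sigma\to0$. By Fatou's lemma,
  \begin{equation*}
    \|u[y(t)]-\Sg^0_tu_0\|_1 \leq C\Big(\|u[y(0)]-u_0\|_1+\frac{\J(u_0)+t}{\sqrt n}\Big).
  \end{equation*}
  The last assertion follows because the semigroup of~\cite{jr16} is the limit of $u[y(t)]$ when $y(0)$ is a quantile discretisation of $u_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aronson} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{baiti} P.~Baiti and A.~Bressan, The semigroup generated by a Temple class system with large data, \emph{Differential Integral Equations} 10 (1997), 401--418.

\bibitem{bj} O.~Bencheikh and B.~Jourdain, Weak and strong error analysis for mean-field rank based particle approximations of one dimensional viscous scalar conservation law, arXiv:1910.11237.

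\bibitem{bianchini} S.~Bianchini, The semigroup generated by a Temple class system with non-convex flux function, \emph{Differential Integral Equations} 13 (2000), 1529--1550.

\bibitem{bb00} S.~Bianchini and A.~Bressan, BV solutions for a class of viscous hyperbolic systems, \emph{Indiana Univ. Math. J.} 49 (2000), 1673--1713.

\bibitem{bb05} S.~Bianchini and A.~Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{bt} M.~Bossy and D.~Talay, Convergence rate for the approximation of the limit law of weakly interacting particles: application to the Burgers equation, \emph{Ann. Appl. Probab.} 6 (1996), 818--861.

\bibitem{by} A.~Bressan and T.~Yang, On the convergence rate of vanishing viscosity approximations, \emph{Comm. Pure Appl. Math.} 57 (2004), 1075--1109.

\bibitem{em10} A.~El Hajj and R.~Monneau, Global continuous solutions for diagonal hyperbolic systems with large and monotone data, \emph{J. Hyperbolic Differ. Equ.} 7 (2010), 139--164.

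\bibitem{em13} A.~El Hajj and R.~Monneau, Uniqueness results for diagonal hyperbolic systems with large and monotone data, \emph{J. Hyperbolic Differ. Equ.} 10 (2013), 461--494.

\bibitem{evans} L.~C. Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 1053--1088.

\bibitem{ft} J.~Fritz and B.~T\'oth, Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas, \emph{Comm. Math. Phys.} 249 (2004), 1--27.

\bibitem{glimm} J.~Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{hj} B.~Haspot and A.~Jana, Vanishing viscosity limit for hyperbolic system of Temple class in 1-d with nonlinear viscosity, arXiv:2407.12766.

\bibitem{j00} B.~Jourdain, Diffusion processes associated with nonlinear evolution equations for signed measures, \emph{Methodol. Comput. Appl. Probab.} 2 (2000), 69--91.

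\bibitem{j02} B.~Jourdain, Probabilistic characteristics method for a one-dimensional inviscid scalar conservation law, \emph{Ann. Appl. Probab.} 12 (2002), 334--360.

\bibitem{jr13} B.~Jourdain and J.~Reygner, Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 455--506.

\bibitem{jr14} B.~Jourdain and J.~Reygner, The small noise limit of order-based diffusion processes, \emph{Electron. J. Probab.} 19 (2014), no.~29.

\bibitem{jr16} B.~Jourdain and J.~Reygner, A multitype sticky particle construction of Wasserstein stable semigroups solving one-dimensional diagonal hyperbolic systems with large monotonic data, \emph{J. Hyperbolic Differ. Equ.} 13 (2016), 441--602.

\bibitem{ks} P.~Kolli and M.~Shkolnikov, SPDE limit of the global fluctuations in rank-based models, \emph{Ann. Probab.} 46 (2018), 1042--1069.

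\bibitem{krylov} N.~V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem{kuznetsov} N.~N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

\bibitem{reygner} J.~Reygner, \emph{Comportements en temps long et \`a grande \'echelle de quelques dynamiques de collision}, PhD thesis, Universit\'e Pierre et Marie Curie, 2014.

\bibitem{serre} D.~Serre, Solutions \`a variations born\'ees pour certains syst\`emes hyperboliques de lois de conservation, \emph{J. Differential Equations} 68 (1987), 137--168.

\bibitem{sznitman} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{tanaka} H.~Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, \emph{Hiroshima Math. J.} 9 (1979), 163--177.

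\end{thebibliography}

\end{document}
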